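\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the quantum fidelity between distinct thermodynamic ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correspondence between quantum projectors and partition functions, known for two thermal states of a single Hamiltonian, is extended to pairs of non-commuting Hamiltonians.
A reverse Golden-Thompson inequality bounds the phase-space projector, $\F^{ab}$, and the Uhlmann fidelity, $\U^{ab}$, by partition functions, at arbitrary temperatures and at finite separation between the systems.
The bound applies to unbounded Hamiltonians, is extensive, and is attained by harmonic and singular oscillators.
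For smooth anharmonic potentials, a matching lower bound shows that each quantifier equals a ratio of partition functions up to a relative error of order $\hbar^4$.
Bounds per particle for interacting gases and spin lattices follow, and the Brankov-Tonchev inequalities for the fidelity susceptibility are recovered as an infinitesimal limit.
\end{abstract}

\maketitle

\paragraph*{Introduction --} The partition function of a canonical ensemble determines more than its thermodynamics. Within the Weyl-Wigner framework, Bernardini \cite{Bernardini} expressed the projector between two thermal states of the same system $a$, and hence the quantum purity, as
\begin{equation}\label{source}
\F^{aa}(\beta,\beta')=\frac{\Z^a(\beta+\beta')}{\Z^a(\beta)\,\Z^a(\beta')},\qquad
\mathcal{P}^a(\beta)=\frac{\Z^a(2\beta)}{\Z^a(\beta)^2}.
\end{equation}
The Uhlmann fidelity \cite{Uhlmann}, which differs from the projector for mixed states, obeys a similar identity \cite{Zanardi}. For two different Hamiltonians the eigenvectors enter the problem, and in Ref.~\cite{Bernardini} the comparison is made numerically. Closed forms are known for solvable systems, such as gaussian states \cite{Twamley,Paraoanu} and integrable spin chains \cite{Bialonczyk}.

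For general systems, Quan and Cucchietti \cite{Quan} use the partition function of the averaged Hamiltonian as a high-temperature approximation. By the Golden-Thompson and Araki inequalities \cite{GT,Araki,Hiai}, this approximation is a lower bound, so what is missing is an estimate from above. The closest result is due to Brankov and Tonchev \cite{BT}, who control the error by a double commutator, but only for infinitesimally close Hamiltonians. The reverse Golden-Thompson inequality of Bourin and Seo \cite{BourinSeo} holds at finite separation. Its constant, however, depends on the spectral width, so that it is infinite for particle Hamiltonians and does not reduce to one for commuting operators. Double commutators also appear in recent comparisons of low-order Taylor coefficients of matrix exponentials \cite{Zhang}. On the semiclassical side, the leading term of the fidelity has been obtained for Berezin-Toeplitz states \cite{CP}.

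In this report, an upper bound made only of partition functions is proved at finite separation [Eqs.~(\ref{upper}) and (\ref{main})]. The Golden-Thompson lower bound is then sharpened [Eq.~(\ref{lower})] until the two sides agree through the first quantum correction [Eq.~(\ref{semi})].

\paragraph*{Quantum Projectors for Distinct Ensembles --} Two classes of pairs $H_a$, $H_b$ are considered.
\begin{itemize}
\item[(S)] Schr\"odinger operators $H_c=-\frac{\hbar^2}{2}\nabla^2+V_c$, $c=a,b$, in mass-weighted coordinates on an open set $X\subseteq\mathbb{R}^d$, defined as quadratic forms with Dirichlet conditions. The potentials are locally integrable and \emph{confining}, which here means bounded below by $c_1|x|^{\eta}-c_2$ for some positive $c_1$, $c_2$, $\eta$. One may restrict to the bosonic or fermionic subspace, provided that all functions of $x$ are permutation symmetric.
\item[(M)] Hermitian matrices of any size.
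\end{itemize}
Let $\Z[H;\beta]=\Tr e^{-\beta H}$, $\Z^c(\beta)=\Z[H_c;\beta]$, and let $E_0(H)\le E_1(H)\le\dots$ be the levels of $H$. For positive $s_a$, $s_b$ and $r$, define
\begin{equation}
M=e^{-s_bH_b}e^{-s_aH_a},\qquad Q_r=\Tr\,(M^\dagger M)^{r/2}=\sum_j e^{-r\mu_j},
\end{equation}
where $e^{-\mu_0}\ge e^{-\mu_1}\ge\dots$ are the singular values of $M$. If $\rho_a$ and $\rho_b$ are the thermal states at $\beta=2s_a$ and $\beta'=2s_b$, the projector (the overlap of their Wigner functions) and the fidelity are
\begin{equation}\label{FU}
\F^{ab}=\Tr[\rho_a\rho_b]=\frac{Q_2}{\Z^a(\beta)\Z^b(\beta')},\qquad
\U^{ab}=\big\|\sqrt{\rho_b}\sqrt{\rho_a}\big\|_1^2=\frac{Q_1^2}{\Z^a(\beta)\Z^b(\beta')}.
\end{equation}
Other values of $s_a$, $s_b$ and $r$ give all the $\alpha$-$z$ R\'enyi divergences \cite{AD} with $0<\alpha<1$ and $z>0$. The relevant combinations of the data are
\begin{equation}
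\tau=s_a+s_b,\qquad \gamma=\frac{s_as_b}{\tau},\qquad \bar H=\frac{s_aH_a+s_bH_b}{\tau},\qquad D=H_a-H_b.
\end{equation}
In class (S), $D=V_a-V_b$, and the potential of $\bar H$ is denoted by $\bar V$.

The known lower bound follows from $\Tr e^{-(A+B)}\le\Tr\,(e^{-qA/2}e^{-qB}e^{-qA/2})^{1/q}$, which holds for $q>0$ and for self-adjoint $A$, $B$ bounded below, with $A+B$ the form sum \cite{Araki,Hiai}. With $A=rs_aH_a$, $B=rs_bH_b$ and $q=2/r$, it reads $Q_r\ge\Z[\bar H;r\tau]$. In particular,
\begin{equation}\label{GT}
\F^{ab}\ge\F_0\equiv\frac{\Z[\bar H;\beta+\beta']}{\Z^a(\beta)\Z^b(\beta')},\qquad
\U^{ab}\ge\U_0\equiv\frac{\Z[\bar H;(\beta+\beta')/2]^2}{\Z^a(\beta)\Z^b(\beta')}.
\end{equation}

To reverse it, one regards $M$ as the propagator of $\dot\psi=-H_t\psi$ on $[0,\tau]$, with $H_t=H_a$ for $t<s_a$ and $H_t=H_b$ for $t>s_a$. A weight $e^{f(t)w}$ which equals one at both ends leaves $M$ unchanged, but it can absorb the jump of the generator. Let $f$ be real, continuous, and $C^1$ on each of the two closed subintervals, with $f(0)=f(\tau)=0$. Let $w$ be a real locally Lipschitz function in class (S), or a Hermitian matrix in class (M). Set
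\begin{equation}\label{K}
K_t=H_t-\dot f\,w-\frac{\hbar^2}{2}f^2|\nabla w|^2\quad\mbox{(S)},\qquad
K_t=\cosh(f\ad_w)H_t-\dot f\,w\quad\mbox{(M)},
\end{equation}
where $\ad_w=[w,\,\cdot\,]$. In class (S), the potentials of $H_t$ and $K_t$ are called $V_t$ and $W_t$, and $W_t$ is required to be confining uniformly in $t$. The central claim is that, for every $n$,
\begin{equation}\label{major}
\sum_{j<n}\mu_j\ \ge\ \sum_{j<n}\bar\mu_j,\qquad\mbox{with}\quad \bar\mu_j=\int_0^\tau dt\,E_j(K_t).
\end{equation}
Its proof combines Davies' exponential weights \cite{Davies} with a time-dependent form of the log-majorization of $|e^{Y}|$ by $e^{(Y+Y^\dagger)/2}$ \cite{Cohen,Bhatia}.

Suppose first that $w$ is bounded. For a solution $\psi(t)$, which lies in the domain of $H_t$ when $t\ne0,s_a$, put $\varphi=e^{fw}\psi$. In class (S), the lower bound on $W_t$ gives $\hbar^2f^2|\nabla w|^2/2\le V_t+{\rm const}$, so $e^{fw}$ preserves the form domain of $H_t$. The pointwise identity
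\[
{\rm Re}\left[\nabla(e^{fw}\varphi^*)\cdot\nabla(e^{-fw}\varphi)\right]=|\nabla\varphi|^2-f^2|\nabla w|^2|\varphi|^2
\]
then yields
\begin{equation}\label{diss}
{\rm Re}\,\langle\varphi|\dot\varphi\rangle=\dot f\,\langle\varphi|w|\varphi\rangle-{\rm Re}\,\langle e^{fw}\varphi|H_t|e^{-fw}\varphi\rangle=-\langle\varphi|K_t|\varphi\rangle.
\end{equation}
The same equation holds in class (M), since $\cosh(f\ad_w)H_t$ is the Hermitian part of $e^{fw}H_te^{-fw}$.

Now take $n$ solutions whose initial values are the first $n$ orthonormal eigenvectors of $M^\dagger M$, and let $\mathcal{G}(t)=\det\langle\varphi_i(t)|\varphi_j(t)\rangle$. The evolution is injective, so $\mathcal{G}>0$. Since $f$ vanishes at both ends, $\mathcal{G}(0)=1$ and $\ln\mathcal{G}(\tau)=-2\sum_{j<n}\mu_j$. At any given $t\ne0,s_a$, a constant linear recombination makes the $\varphi_j(t)$ orthonormal without changing the derivative of $\ln\mathcal{G}$. Equation~(\ref{diss}) and Ky Fan's minimum principle give
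\begin{equation}
\frac{d}{dt}\ln\mathcal{G}=-2\sum_{j<n}\langle\varphi_j|K_t|\varphi_j\rangle\le-2\sum_{j<n}E_j(K_t),
\end{equation}
and integration proves Eq.~(\ref{major}).

If $w$ is unbounded, replace it by $w_R=\max(-R,\min(w,R))$. Where $|w|<R$, the new potential is $W_t$. Almost everywhere else it is $V_t-\dot fw_R$, which lies between $V_t$ and $V_t-\dot fw\ge W_t$. The new potential is therefore at least $W_t^R$, defined as $W_t$ where $|w|<R$ and as $\min(V_t,W_t)$ elsewhere. The $W_t^R$ are uniformly confining, so Eq.~(\ref{major}) holds with the levels of $-\frac{\hbar^2}{2}\nabla^2+W_t^R$. As $R\to\infty$, $W_t^R$ increases to $W_t$. By monotone convergence of forms \cite{SimonForms} and compactness of the resolvents, these levels increase to $E_j(K_t)$. Monotone convergence of the $t$-integral completes the proof of Eq.~(\ref{major}).

Equation~(\ref{major}) states that $(-\mu_j)$ is weakly majorized by $(-\bar\mu_j)$, and this relation is preserved by increasing convex functions \cite{Bhatia}. Hence, for every $r>0$,
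\begin{equation}\label{upper}
Q_r\ \le\ \sum_je^{-r\bar\mu_j}\ \le\ \exp\left(\frac1\tau\int_0^\tau dt\,\ln\Z[K_t;r\tau]\right).
\end{equation}
The second step is Jensen's inequality, $\sum_j\exp(\tau^{-1}\!\int dt\,\ln p_j)\le\tau^{-1}\!\int dt\sum_jp_j=1$, for the Boltzmann weights $p_j(t)$ of $K_t$ at inverse temperature $r\tau$.

One choice of weight removes the jump completely. Let $g$ be linear on each subinterval, with $g(0)=g(\tau)=0$ and $g(s_a)=\gamma$, so that $H_t=\bar H+\dot g\,D$. For $w=D$ and $f=g$, Eq.~(\ref{K}) gives $K_t=\bar H_{g(t)/\gamma}$, where
\begin{equation}\label{Hu}
\bar H_u=\bar H-\frac{\hbar^2\gamma^2u^2}{2}|\nabla D|^2\quad\mbox{(S)},\qquad
\bar H_u=\cosh(u\gamma\ad_D)\bar H\quad\mbox{(M)}.
\end{equation}
Changing the integration variable to $u=g/\gamma$, one arrives at
\begin{equation}\label{main}
\ln\Z[\bar H;r\tau]\ \le\ \ln Q_r\ \le\ \int_0^1du\,\ln\Z[\bar H_u;r\tau].
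\end{equation}
This holds for all Hermitian matrices. In class (S) it holds whenever $D$ is locally Lipschitz and the potential of $\bar H_1$ is confining; otherwise Eq.~(\ref{upper}) can be used with a smoother or truncated $w$. The two sides of Eq.~(\ref{main}) coincide for commuting matrices and for constant $D$. The identities (\ref{source}) are the case $D=0$, $r=2$.

\paragraph*{Lower Bound and Semiclassical Limit --} It will now be shown that the upper side of Eq.~(\ref{main}) is the accurate one. Throughout this part, $X=\mathbb{R}^d$, no exchange symmetry is imposed, and $r$ is a positive integer. The confining potentials are $C^2$, their Hessians obey $\|V_c''\|\le\Lambda$ in operator norm, and $\hbar^2\tau^2\Lambda\le3$. Convexity is not assumed. Define
\begin{equation}
\Gamma=\big\langle|\nabla D|^2\big\rangle,\qquad \Xi=\big\langle\|D''\|_2^2\big\rangle,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $\langle\cdot\rangle$ is the thermal average for $\bar H$ at inverse temperature $r\tau$. Then
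\begin{equation}\label{lower}
\frac1r\ln\frac{Q_r}{\Z[\bar H;r\tau]}\ \ge\ \frac{\hbar^2\gamma^2\tau}{6}\,\Gamma-\hbar^4\gamma^2\left[\frac{s_a^3+s_b^3}{15}\,\Lambda\Gamma+\frac{3(s_a^2+s_b^2)}{16}\,\Xi\right].
\end{equation}
The proof applies Feynman's variational argument \cite{Feynman} after two point transformations, which stand in for the unitary in the polar decomposition of $M$. The path integral facts used below can be found in Ref.~\cite{SimonFI}.

Let $G(t)=\int_{s_a}^tdt'\,g(t')$. Then $\dot g\,G\le0$, $G(0)=-\gamma s_a/2$ and $G(\tau)=\gamma s_b/2$. For $|\epsilon|\le1$, a path $x(t)$ is shifted into
\begin{equation}
y(t)=x(t)+\epsilon\hbar^2G(t)\,\xi(t),\qquad
\xi(t)=\begin{cases}\nabla D(x(0)),&t<s_a,\\ \nabla D(x(\tau)),&t>s_a.\end{cases}
\end{equation}
For fixed endpoints the shift is deterministic, and it is Lipschitz in $t$ because $G(s_a)=0$. The endpoints move under $T_t(x)=x+\epsilon\hbar^2G(t)\nabla D(x)$, $t=0,\tau$. Since $\|D''\|\le2\Lambda$ and $\gamma\max(s_a,s_b)\le4\tau^2/27$, one has $\|\hbar^2GD''\|\le4/9$. Both maps are therefore diffeomorphisms of $\mathbb{R}^d$, with positive Jacobians $\mathcal{J}_0$ and $\mathcal{J}_\tau$. The continuous kernel
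\[
\widetilde M(x',x)=\sqrt{\mathcal{J}_\tau(x')\mathcal{J}_0(x)}\;M(T_\tau x',T_0x)
\]
represents $M$ multiplied by a unitary on each side, so H\"older's inequality gives $\Tr\widetilde M^r\le Q_r$.

By the Feynman-Kac and Cameron-Martin formulas, $\widetilde M(x',x)$ is the path integral for $e^{-\tau\bar H}(x',x)$ with the additional weight $e^{A_\epsilon}$, where
\begin{align}
A_\epsilon&=B_\epsilon-\int_0^\tau dt\,\dot g\,D(y),\\
B_\epsilon&=\frac12\ln(\mathcal{J}_0\mathcal{J}_\tau)-\epsilon\int_0^\tau g\,\xi\cdot dx-\frac{\epsilon^2\hbar^2}{2}\int_0^\tau dt\,g^2|\xi|^2-\int_0^\tau dt\,[\bar V(y)-\bar V(x)].\nonumber
\end{align}
The $dx$-integral is defined by integration by parts on each subinterval. Let $\E$ be the expectation in the normalized measure of closed paths of $\bar H$ with period $r\tau$. This measure is stationary, and its one-time law is the thermal position distribution. By confinement that distribution has moments of all orders, so all terms above are integrable. Jensen's inequality, applied to the product of the $r$ consecutive weights in $\Tr\widetilde M^r$, gives
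\begin{equation}\label{jensen}
\ln\frac{Q_r}{\Z[\bar H;r\tau]}\ge r\,\E A_\epsilon,\qquad\mbox{and}\qquad 0\ge r\,\E B_\epsilon.
\end{equation}
The second inequality comes from the same argument, with the same shift, applied to $e^{-\tau\bar H}$ in place of $M$.

Let $\epsilon B'$ be the term of $B_\epsilon$ linear in $\epsilon$. Taylor's formula and $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$ give $B_\epsilon\ge\epsilon B'-\epsilon^2B''$, with
\begin{equation}
B''=\frac{\hbar^4}{2}\sum_{t=0,\tau}G(t)^2\,\|D''(x(t))\|_2^2+\frac12\int_0^\tau dt\,\left(\hbar^2g^2+\Lambda\hbar^4G^2\right)|\xi|^2.
\end{equation}
Thus $\epsilon\,\E B'\le\epsilon^2\,\E B''$ for both signs of $\epsilon$, which forces $\E B'=0$. The potential $V_t=\bar V+\dot gD$ obeys the same Hessian bound as $\bar V$, so the same expansion gives
\[
A_1\ge B'-B''-\int_0^\tau dt\,\dot g\,D(x)+\hbar^2\int_0^\tau dt\,|\dot g\,G|\;\xi\cdot\nabla D(x).
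\]
The third term has zero mean, by stationarity and $\int\dot g\,dt=0$.

To estimate the last term, let $\chi_i=\partial_iD$, and let $\psi_n$, $E_n$, $p_n$ be the eigenfunctions, levels and Boltzmann weights of $\bar H$. From $e^{-z}\ge1-z$ and the sum rule $\langle\chi_i\psi_n|\bar H-E_n|\chi_i\psi_n\rangle=\frac{\hbar^2}{2}\int|\nabla\chi_i|^2|\psi_n|^2$, one obtains
\begin{equation}
\E\big[\nabla D(x(0))\cdot\nabla D(x(t))\big]=\sum_{i,n}p_n\langle\chi_i\psi_n|e^{-t(\bar H-E_n)}|\chi_i\psi_n\rangle\ge\Gamma-\frac{\hbar^2t}{2}\,\Xi.
\end{equation}
On a subinterval of length $s$, with $t$ now measured from its outer end, $g=\gamma t/s$ and $|G|=\gamma(s^2-t^2)/2s$, so that
\[
\int g^2=\int|\dot g\,G|=\frac{\gamma^2s}{3},\qquad \int t\,|\dot g\,G|=\frac{\gamma^2s^2}{8},\qquad \int G^2=\frac{2\gamma^2s^3}{15}.
\]
Collecting the terms,
\[
\E A_1\ge\gamma^2\sum_{s=s_a,s_b}\left[\hbar^2s\left(\frac13-\frac16\right)\Gamma-\frac{\hbar^4s^3}{15}\Lambda\Gamma-\hbar^4s^2\left(\frac18+\frac1{16}\right)\Xi\right],
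\]
and Eq.~(\ref{lower}) follows from Eq.~(\ref{jensen}).

Suppose in addition that $\bar V\ge c_1|x|^2-c_2$, and let $\hbar\to0$ at fixed potentials and temperatures. Since $|\nabla D|^2$ grows at most quadratically, Eq.~(\ref{main}) applies for small $\hbar$. Moreover, $\bar V$ lies between two harmonic potentials. The Feynman-Kac and Mehler formulas then bound the thermal position density by a multiple of a fixed gaussian, uniformly for $\hbar\le1$. For small $\lambda\ge0$, Jensen's inequality over paths (left) and over time (right) gives
\begin{equation}
r\tau\lambda\Gamma\le\ln\frac{\Z[\bar H-\lambda|\nabla D|^2;r\tau]}{\Z[\bar H;r\tau]}\le\ln\big\langle e^{r\tau\lambda|\nabla D|^2}\big\rangle\le r\tau\lambda\Gamma+O(\lambda^2),
\end{equation}
again uniformly for $\hbar\le1$. Setting $\lambda=\hbar^2\gamma^2u^2/2$ and integrating over $u$ shows that the upper bound (\ref{main}) and the lower bound (\ref{lower}) differ by $O(\hbar^4)$. Setting $\lambda=\hbar^2\gamma^2/6$ then gives
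\begin{equation}\label{semi}
Q_r=\Z\Big[\bar H-\frac{\hbar^2\gamma^2}{6}|\nabla D|^2;\,r\tau\Big]\,\big(1+O(\hbar^4)\big).
\end{equation}
Together with Eq.~(\ref{FU}), this is the counterpart of Eq.~(\ref{source}) for two different systems. Explicitly,
\begin{equation}\label{semiFU}
\ln\frac{\F^{ab}}{\F_0}=\frac{\hbar^2\beta^2\beta'^2}{24(\beta+\beta')}\,\Gamma\big|_{r=2}+O(\hbar^4),\qquad
\ln\frac{\U^{ab}}{\U_0}=\frac{\hbar^2\beta^2\beta'^2}{24(\beta+\beta')}\,\Gamma\big|_{r=1}+O(\hbar^4).
\end{equation}
The leading effect of non-commutativity is thus the mean square difference between the forces in the two systems. A squared-force term of this kind is familiar from the Takahashi-Imada correction to the Trotter formula \cite{TI}, where it comes from a formal commutator series.

\paragraph*{Harmonic and Singular Oscillators --} The oscillators studied in Ref.~\cite{Bernardini} show that Eq.~(\ref{upper}) can be exact at every temperature. Let
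\begin{equation}
V_c=\frac{\omega_c^2x^2}{2}+\frac{\hbar^2(\alpha^2-1/4)}{2x^2},
\end{equation}
either on $\mathbb{R}$ with $\alpha^2=1/4$ (HO), or on $(0,\infty)$ with a common $\alpha\ge1/2$ (SO). The levels are $\hbar\omega_c\varepsilon_j$, with $\varepsilon_j=j+1/2$ and $\varepsilon_j=2j+1+\alpha$, respectively.

Extend the frequency $\omega_t$ of $H_t$ to an even function of period $2\tau$, so that the propagator over one period is $M^\dagger M$. The monodromy matrix of $\ddot z=\hbar^2\omega_t^2z$ has positive entries and eigenvalues $e^{\pm2\theta}$, with $\theta>0$ given by
\begin{equation}
\cosh2\theta=\cosh(\beta\hbar\omega_a)\cosh(\beta'\hbar\omega_b)+\frac{\omega_a^2+\omega_b^2}{2\omega_a\omega_b}\sinh(\beta\hbar\omega_a)\sinh(\beta'\hbar\omega_b).
\end{equation}
Its positive eigenvector provides a positive periodic function $\kappa=\dot z/\hbar z$, which satisfies $\dot\kappa=\hbar(\omega_t^2-\kappa^2)$ and $\hbar\int_0^{2\tau}\kappa\,dt=2\theta$. Choose $w=x^2/2\hbar$ and $f(t)=[\kappa(t)-\kappa(-t)]/2$. Then $K_t$ is an oscillator of the same family, with squared frequency
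\[
\omega_t^2-\dot f/\hbar-f^2=\tfrac14\,[\kappa(t)+\kappa(-t)]^2,
\]
and hence $\bar\mu_j=\theta\varepsilon_j$.

Conversely, the functions $\phi_\ell=x^\ell e^{-\kappa(t)x^2/2\hbar}$, with $\ell=\varepsilon_j-1/2$, obey
\[
(\partial_t+H_t)\phi_\ell=\hbar\kappa\,\varepsilon_j\,\phi_\ell+\frac{\hbar^2}{2}\left[\alpha^2-(\ell-1/2)^2\right]\phi_{\ell-2},
\]
where the last coefficient vanishes whenever $\ell-2$ is not an allowed exponent. So $M^\dagger M$ acts triangularly on these functions, and every $e^{-2\theta\varepsilon_j}$ is one of its eigenvalues. The first inequality in Eq.~(\ref{upper}) is therefore an equality, for all frequencies, temperatures and $r$:
\begin{equation}
Q_r^{HO}=\frac{1}{2\sinh(r\theta/2)},\qquad Q_r^{SO}=\frac{e^{-r\alpha\theta}}{2\sinh(r\theta)}.
\end{equation}
For $r=1$, the first expression gives the known fidelity of squeezed thermal states \cite{Twamley}.

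The constants are tested by the displaced oscillators $V_{a,b}=\omega^2x^2/2\pm Lx/2$ at $\beta=\beta'$. Here $\Gamma=L^2$, $\Lambda=\omega^2$ and $\Xi=0$, so Eqs.~(\ref{main}) and (\ref{lower}) read
\begin{equation}\label{test}
\frac{\hbar^2\beta^3L^2}{48}-\frac{\hbar^4\beta^5\omega^2L^2}{480}\le\ln\frac{\U^{ab}}{\U_0}\le\frac{\hbar^2\beta^3L^2}{48}.
\end{equation}
The fidelity of displaced thermal states \cite{Paraoanu} gives the exact value $L^2(\zeta-\tanh\zeta)/2\hbar\omega^3$, with $\zeta=\beta\hbar\omega/2$. The first two terms of its Taylor series are the left-hand side of Eq.~(\ref{test}). Hence neither the coefficient of $|\nabla D|^2$ in Eq.~(\ref{Hu}) nor the constant $1/15$ in Eq.~(\ref{lower}) can be reduced.

\paragraph*{Interacting Gases and Spin Lattices --} The upper bound requires neither solvability nor smooth interactions. Consider $N$ bosons, fermions or distinguishable particles of mass $m$, in a box or in a trap, with any interaction allowed in class (S). Hard cores are included through the choice of $X$. Let the two ensembles have external one-body potentials whose difference is Lipschitz with constant $L$. Then $|\nabla D|^2\le NL^2/m$, and Eq.~(\ref{main}) gives
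\begin{equation}\label{gas}
0\le\frac1N\ln\frac{\U^{ab}}{\U_0}\le\frac{\hbar^2L^2}{24\,m}\,\frac{\beta^2\beta'^2}{\beta+\beta'}.
\end{equation}
The same bound holds for $\F^{ab}/\F_0$. The right-hand side does not depend on the interaction, the density or the statistics, and the displaced oscillator shows that the constant $1/24$ is optimal.

For a lattice of $N$ spins at $\beta=\beta'$, let $\bar H=\sum_Yh_Y$, where each $h_Y$ acts on at most $k$ sites and $\sum_Y\|h_Y\|\le JN$. Let $D$ be a sum of on-site terms of norm at most $\delta$ per site, as for a change of external field. Commutation with $D$ does not enlarge supports, so $\|\ad_D^nh_Y\|\le(2k\delta)^n\|h_Y\|$. It follows that $\|\bar H_u-\bar H\|\le JN[\cosh(2k\delta\gamma u)-1]$, with $\gamma=\beta/4$. Equation~(\ref{main}) then gives
\begin{equation}\label{spin}
0\le\frac1N\ln\frac{\U^{ab}}{\U_0}\le2\beta J\left[\frac{\sinh(k\beta\delta/2)}{k\beta\delta/2}-1\right],
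\end{equation}
and likewise for $\F^{ab}/\F_0$.

These results can be compared directly with Ref.~\cite{BT}. For matrices $H_{a,b}=\bar H\pm\epsilon S/2$ and $\beta=\beta'$, the terms of order $\epsilon^2$ in Eq.~(\ref{main}) with $r=1$ give
\begin{equation}
\chi_0-\frac{\beta^3}{48}\big\langle[[S,\bar H],S]\big\rangle\le\chi_F\le\chi_0,
\end{equation}
where $\chi_F=-\lim_{\epsilon\to0}\epsilon^{-2}\ln\U^{ab}$ is the fidelity susceptibility and $\chi_0=\frac14\partial_\epsilon^2\ln\Z[\bar H+\epsilon S;\beta]|_{\epsilon=0}$. These are the Brankov-Tonchev inequalities, in which the separation tends to zero at fixed system size. Equations~(\ref{gas}) and (\ref{spin}) are uniform in $N$ at finite separation, so the thermodynamic limit may be taken first. The error in Eq.~(\ref{spin}) is $O(\delta^2)$, while $N^{-1}\ln\U_0$ is $\beta$ times a second difference of the free energy per site. Whenever that difference dominates $\delta^2$ as $\delta\to0$, as at a first-order transition or at a critical point with infinite susceptibility, it gives the exact leading behavior of $N^{-1}\ln\U^{ab}$, amplitude included.

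\paragraph*{Brief Conclusion --} Partition functions control the projector and the fidelity between thermodynamic ensembles even when their Hamiltonians do not commute. The two-sided bound (\ref{main}) contains the identities of Ref.~\cite{Bernardini} at zero separation and the inequalities of Ref.~\cite{BT} at infinitesimal separation. It also supplies an error bound for the approximation of Ref.~\cite{Quan}, whose relative error of order $\hbar^2$ is reduced to order $\hbar^4$ by Eq.~(\ref{semi}).

Some limitations remain. The explicit weight behind Eq.~(\ref{main}) is inefficient at low temperatures, where $f$ and $w$ should be optimized in Eq.~(\ref{upper}), as was done for the oscillators. The two Schr\"odinger operators must share a configuration space. Finally, the lower bound (\ref{lower}) relies on a positive path measure, and its extension to fermions is left open.

\end{document}
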